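# A short proof of the semiclassical resolvent estimates for Hölder potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short, self-contained proof of Vodev's three weighted resolvent estimates for $-h^2\Delta+V$. They concern radially Lipschitz potentials, radially Hölder potentials, and exterior domains. A single smooth weight and phase serve for every Hölder exponent, every dimension $d\ge2$ and every $0<h\le1$, with no division into ranges of the radius. The obstacle is handled by integration by parts. The proof also lowers the required decay exponent of the $\alpha$-Hölder modulus from $\beta>3$ to $\beta>2+\alpha$.

## 1. The result

Let $d\ge2$. Let $\Omega$ be $\mathbb R^d$, or a connected open subset with smooth boundary and compact complement. Write $x=r\omega$ with $r=|x|$, and put $\rho=1+r$. Let $V$ be a bounded, measurable, real function with
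$$\limsup_{|x|\to\infty}V(x)\le0,$$
and let $P=-h^2\Delta+V$ with domain $H^2(\Omega)\cap H^1_0(\Omega)$.

**Theorem.** *Suppose that*
$$0\le\alpha<1,\ \ \beta>2+\alpha,\qquad\text{or}\qquad \alpha=1,\ \ \beta>1,\tag{1}$$
*and that one of the following holds.*

**(A)** *$\Omega=\mathbb R^d$, and $|V((r+t)\omega)-V(r\omega)|\le Ct^\alpha\rho^{-\beta}$ for $r>0$, $0<t\le1$, $\omega\in\mathbb S^{d-1}$. When $\alpha=1$, the one-sided bound $\partial_rV\le C\rho^{-\beta}$, in the sense of distributions on $\mathbb R^d\setminus\{0\}$, is enough.*

**(B)** *$|V(x)-V(y)|\le C|x-y|^\alpha(1+|x|)^{-\beta}$ for $x,y\in\overline\Omega$ with $0<|x-y|\le1$.*

*Then for each $E>0$ and $s>1/2$ there is $C>0$ such that, for all $0<h\le1$ and $0<\varepsilon\le1$,*
$$\log\big\|\rho^{-s}(P-E\pm i\varepsilon)^{-1}\rho^{-s}\big\|_{L^2\to L^2}\le Ch^{-\frac4{3+\alpha}}\Big(1+(1-\alpha)\log\frac1h\Big).\tag{2}$$

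This contains Theorems 1.1–1.3 of Vodev [V1] at full strength. His Theorem 1.1 is (A) with $d\ge3$ and $\alpha=1$. His Theorem 1.2 is (A) with $d\ge3$, $0<\alpha<1$ and $\beta=4$. His Theorem 1.3 is (B), with either $\alpha=1$, or $0<\alpha<1$ and $\beta=4$.

### Previous results

The bound $C/h$ is due to Burq [B1, B2] for smooth coefficients; see also Cardoso and Vodev [CV]. Datchev [D] proved it for radially Lipschitz potentials when $d\ne2$, and Shapiro [S1] for Lipschitz potentials when $d=2$. Singularities at the origin are allowed in [GS2] and, including $d=2$, by Obovu [O].

The bound $Ch^{-4/3}\log(1/h)$ for bounded, compactly supported potentials is due to Klopp and Vogel [KV] and Shapiro [S2]. It holds more generally when $V=O(\rho^{-\beta})$ with $\beta>2$ [GS1, S3].

For $0<\alpha<1$, the bound (2) is due to Vodev [V1] and, independently, Galkowski and Shapiro [GS1]. The latter proof is the simplest I know. It covers $\mathbb R^d$ with $d\ge3$, small $h$, and $\beta>3$, with a logarithmic refinement of that decay. The condition $\beta>3$ also appears in the recent magnetic extension [V2]. For Hölder potentials in exterior domains I know only the proof in [V1].

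### What is new

The earlier proofs define a weight and a phase piecewise, and check a differential inequality region by region. This is most of the work in [V1] and [GS1]. The present proof makes three simplifications.

1. **One construction, with no regions.** We start from an unbounded weight and phase for which positivity is immediate. We make both bounded by inserting the *same* slowly varying factor in their defining equations (6). The required inequality becomes one short computation valid for all $r>0$ (Lemma 2).
2. **No separate cases.** That computation covers Hölder and long-range Lipschitz potentials, $d=2$, and $h$ not small. In [V1] these need different weights and extra lemmas. In [GS1, GS2] the two classes of potentials have different constructions, and $d=2$ is excluded.
3. **No microlocal input at the obstacle.** The proof in [V1] uses the local Carleman estimates of Lebeau and Robbiano [LR] and then propagates them across the domain. Lemma 4 replaces both steps by an integration by parts.

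To my knowledge two parts of the statement are also new for $0<\alpha<1$: the range $2+\alpha<\beta\le3$ for non-radial potentials, and case (A) in dimension two.

Several ingredients are borrowed:

- The spherical energy comes from [CV, D], and the use of logarithmic derivatives from [GS1].
- A weight quadratic at the origin is used in [O], and a profile similar to our $b$ in [V2].
- Smoothing the potential, and gluing an interior estimate to an exterior one, follow [V1].
- The multiplier method in Lemma 4 is that of Fursikov and Imanuvilov [FI].

No Carleman or resolvent estimate is quoted. The one auxiliary result we use is a standard fact about moving the critical points of a function.

## 2. Two reductions

Choose $0<\eta\le1/2$ so small that $1+\eta\le2s$ and (1) still holds with $\beta-2\eta$ in place of $\beta$. Decreasing $s$ strengthens (2), so assume $2s=1+\eta$. Put
$$T=h^{-\frac4{3+\alpha}}\ge h^{-1},\qquad N=T\Big(1+(1-\alpha)\log\frac1h\Big),$$
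$$q=h^{-2}V,\qquad k^2=h^{-2}E,\qquad \delta=\pm h^{-2}\varepsilon,\qquad L=-\Delta+q-k^2 .$$
A prime denotes $\partial_r$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. Constants $C,c>0$ are independent of $h$, $\varepsilon$ and $f$.

**It suffices to prove an a priori estimate.** Let $f\in H^2\cap H^1_0(\Omega)$ and $g=(L+i\delta)f$, with $\rho^sg\in L^2$. We shall show that
$$\|\rho^{-s}f\|\le e^{CN}Z,\qquad\text{where } Z=\|\rho^sg\|+|\delta|^{1/2}\|f\|_{H^1}.\tag{3}$$
The imaginary and real parts of the inner product $(g,f)$ give
$$|\delta|\,\|f\|^2\le|(g,f)|,\qquad \|\nabla f\|^2\le|(g,f)|+Ch^{-2}\|f\|^2.$$
Since $|\delta|\le h^{-2}$, it follows that $|\delta|\,\|f\|_{H^1}^2\le Ch^{-2}\|\rho^sg\|\,\|\rho^{-s}f\|$. Insert this in (3) and use Young's inequality. As $h^{-1}\le e^N$, we obtain $\|\rho^{-s}f\|\le e^{CN}\|\rho^sg\|$, and hence (2).

**In the one-sided case of (A), we may assume $V$ is Lipschitz in $r$.** The averages $n\int_r^{r+1/n}V(t\omega)\,dt$ are Lipschitz in $r$ and satisfy the hypotheses uniformly in $n$. They converge to $V$ boundedly almost everywhere, so their resolvents converge strongly. None of the constants below depends on their Lipschitz norms.

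## 3. The whole space

In this section we assume (A).

### Splitting the potential

**Lemma 1.** *We can write $q=q_1+q_2$, with $q_1,q_2$ real and bounded and $q_1$ Lipschitz in $r$ uniformly in $\omega$, so that almost everywhere*
$$q_1+\rho^{1+\eta}(q_1')_++T^{-1}\rho^{2+2\eta}q_2^2\le\tfrac14k^2+CT^2\rho^{-2-\eta}.\tag{4}$$

*Proof.* If $\alpha=1$, take $q_1=q$. Otherwise put $\ell=\min(1,T^{-1/2}\rho)$ and, on each ray, let $q_1(r)$ be the mean of $q$ over $[r,r+\ell]$. Then
$$\ell q_1'=q(r+\ell)-q(r)+\ell'\,\big(q(r+\ell)-q_1(r)\big),\qquad 0\le\ell'\le1,$$
so $|q_2|+\ell|q_1'|\le Ch^{-2}\ell^\alpha\rho^{-\beta}$. We have $h^{-2}=T^{(3+\alpha)/2}$, $\ell^\alpha\le(T^{-1/2}\rho)^\alpha$ and $\ell^{\alpha-1}\le1+(T^{-1/2}\rho)^{\alpha-1}$. Therefore
$$|q_2|\le CT^{3/2}\rho^{-2-2\eta},\qquad q_1'\le Ch^{-2}\rho^{-1-2\eta}+CT^2\rho^{-3-2\eta}.$$
These two bounds also hold when $\alpha=1$. Thus the left side of (4) is at most
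$$h^{-2}\Big(\sup_{|y|\ge r}V(y)+C\rho^{-\eta}\Big)+CT^2\rho^{-2-\eta}.$$
The first term is at most $k^2/4$ outside a fixed ball. Inside that ball it is at most $CT^2\rho^{-2-\eta}$, because $h^{-1}\le T$. ∎

### The weight and the phase

Let $K\ge1$ be a parameter. Until $K$ is fixed, all constants are independent of it. Put
$$\tau=KT,\qquad a=(h\tau)^3\ge1,\qquad b=\frac{2-\rho^{-\eta}}{\rho},\qquad \zeta=\Big(1+\frac{r^2}{a^2}\Big)^{-\eta/2}.\tag{5}$$
Define the weight $w$ and the phase $\varphi$ by $w(1)=1$, $\varphi(0)=0$ and
$$\frac{w'}{w}=\frac2r\,\zeta,\qquad\qquad \psi:=\varphi'=\tau b\,\zeta.\tag{6}$$

With $\zeta$ replaced by $1$, we would have $w=r^2$ and $(w\psi^2)'/w'=\tau^2b\,(rb)'>0$. This positive term is what controls the potential. The factor $\zeta$ makes $w$ and $\varphi$ bounded. It cancels from $\psi w/w'$, and as a result it will cost only $3\tau^2/a$ in the positive term, uniformly in $r$.

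Directly from (5),
$$\frac1\rho\le b\le\frac2\rho,\qquad -\frac{2b}\rho\le b'\le0,\qquad (rb)'=\frac{2-\rho^{-\eta}}{\rho^2}+\frac{\eta r}{\rho^{2+\eta}}\ge\frac{\eta}{\rho^{1+\eta}},\tag{7}$$
$$\rho^{-\eta}\le\zeta\le1,\qquad \frac{|\zeta'|}\zeta=\frac{\eta r}{a^2+r^2}\le\frac1{a+r},\qquad \frac1\zeta-1\le\frac{r^2}{a^2}.\tag{8}$$
Also $\int_0^1(1-\zeta)\,dr/r\le1$ and $\int_1^\infty\zeta\,dr/r\le\log a+1/\eta$. Integrating (6) therefore gives
$$\min(r^2,1)\le w\le C\min(r^2,a^2),\qquad w'\ge r\rho^{-2-\eta},\qquad 0\le\varphi\le C\tau(1+\log a).\tag{9}$$
Since $a=K^3h^{-3(1-\alpha)/(3+\alpha)}$, for each fixed $K$ we have
$$a\,e^{\varphi(\infty)}\le e^{C_KN}.\tag{10}$$

**Lemma 2.** *Let $Q=k^2+\psi^2-q_1$. There is $K_0$ such that, for $K\ge K_0$ and $0<h\le1$, almost everywhere*
$$(wQ)'-\frac{w\,(\psi'+q_2)^2}{4\psi}-\frac{w'}{a^2}\ \ge\ \frac{k^2}2\,w'.\tag{11}$$

*Proof.* By (6), $2\psi w/w'=\tau rb$. By (8), $\zeta'\ge-1/a$ and hence $\zeta^2\ge1-2r/a$. Using also $b'\le0$ and $rb^2\le1$, we find
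$$\begin{aligned}\frac{(w\psi^2)'}{w'}=\psi^2+\tau rb\,\psi'&=\tau^2\big(b^2\zeta^2+rbb'\zeta+rb^2\zeta'\big)\\&\ge\tau^2\Big(b\,(rb)'-\frac{3rb^2}a\Big)\ge\eta\tau^2\rho^{-2-\eta}-\frac{3\tau^2}a.\end{aligned}$$
Next, (6)–(8) give $w/w'\le\rho^{1+\eta}$, $\psi\ge T\rho^{-1-\eta}$, $|\psi'|\le3\psi/\rho$ and $\psi w/w'\le\tau$. Hence
$$\frac{(wq_1)'}{w'}+\frac{w}{w'}\,\frac{(\psi'+q_2)^2}{4\psi}\le q_1+\rho^{1+\eta}(q_1')_++T^{-1}\rho^{2+2\eta}q_2^2+5\tau\rho^{-2}.$$
By Lemma 1 and $a^{-2}\le\tau^2/a$, the left side of (11) divided by $w'$ is at least
$$\tfrac34k^2+\eta\tau^2\rho^{-2-\eta}-\Big[CT^2\rho^{-2-\eta}+\frac{4\tau^2}a+5\tau\rho^{-2}\Big].$$
Finally,
$$T=\frac\tau K,\qquad \frac{\tau^2}a\le\frac{h^{-2}}K,\qquad \tau\rho^{-2}=\tau^{-1/3}(\tau^2\rho^{-3})^{2/3}\le K^{-1/3}(1+\tau^2\rho^{-3}).$$
Since $1\le h^{-2}=k^2/E$, the bracket is at most $CK^{-1/3}(k^2+\tau^2\rho^{-2-\eta})$. This proves (11) for large $K$. ∎

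### The Carleman estimate

**Proposition 3.** *Let $K\ge K_0$, $f\in H^2(\mathbb R^d)$ and $g=(L+i\delta)f$. Then*
$$\|\rho^{-s}e^\varphi f\|\le Ca\Big(\|\rho^se^\varphi g\|+e^{\varphi(\infty)}|\delta|^{1/2}\|f\|_{H^1}\Big).\tag{12}$$

*Proof.* First let $f\in C_c^\infty(\mathbb R^d)$. Regard $u=r^{(d-1)/2}e^\varphi f$ and $G=r^{(d-1)/2}e^\varphi g$ as functions of $r$ with values in $L^2(\mathbb S^{d-1})$. Write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of that space. The equation becomes
$$u''+(Q-r^{-2}\Lambda)u=2\psi u'+(\psi'+q_2+i\delta)u-G,$$
where $\Lambda=-\Delta_{\mathbb S^{d-1}}+\frac14(d-1)(d-3)\ge-\frac14$. Thus the energy $F=|u'|^2+\langle(Q-r^{-2}\Lambda)u,u\rangle$ satisfies
$$\begin{aligned}(wF)'={}&(w'+4w\psi)|u'|^2+\langle(wQ)'u,u\rangle-(w/r^2)'\langle\Lambda u,u\rangle\\&+2w\operatorname{Re}\langle(\psi'+q_2+i\delta)u-G,\,u'\rangle .\end{aligned}$$
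By (8), $-(w/r^2)'=w'r^{-2}(1/\zeta-1)$ lies between $0$ and $w'/a^2$. So the term containing $\Lambda$ is at least $-a^{-2}w'|u|^2$ in every dimension $d\ge2$. Moreover,
$$2w\operatorname{Re}\langle(\psi'+q_2)u,u'\rangle\ge-4w\psi|u'|^2-\frac{w}{4\psi}|(\psi'+q_2)u|^2.$$
Lemma 2 and $k^2\ge E$ now give
$$w'\big(|u'|^2+\tfrac E2|u|^2\big)\le(wF)'+2w|G||u'|+2w\,|\delta\operatorname{Im}\langle u,u'\rangle|.\tag{13}$$

Integrate (13) over $(0,\infty)$. The term $(wF)'$ contributes nothing, since $wF$ vanishes for large $r$ and is $O(r^{d-1})$ at $0$. In the last term, $\operatorname{Im}\langle u,u'\rangle=r^{d-1}e^{2\varphi}\operatorname{Im}\langle f,f'\rangle$.

To deal with the vanishing of $w'$ at $0$, let $j=r\rho^{-2-\eta}\le w'$. Then $\rho^{-2s}\le j'+4j$, so an integration by parts gives
$$\int\rho^{-2s}|u|^2\,dr\le\int j\,\big(4|u|^2-2\operatorname{Re}\langle u,u'\rangle\big)\,dr\le5\int w'\big(|u|^2+|u'|^2\big)\,dr.$$
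Altogether,
$$\int\big(\rho^{-2s}|u|^2+w'|u'|^2\big)\,dr\le C\int w|G||u'|\,dr+Ca^2e^{2\varphi(\infty)}|\delta|\,\|f\|_{H^1}^2.\tag{14}$$

The functions $w$, $w/r$, $\varphi$ and $\psi$ are bounded, so the right side of (14) is finite and continuous as a function of $f\in H^2$. By density and Fatou's lemma, (14) holds for all $f\in H^2$. Now (12) follows from
$$Cw|G||u'|\le w'|u'|^2+C^2\frac{w^2}{w'}|G|^2,\qquad \frac{w^2}{w'}\le Ca^2\rho^{2s}.\qquad∎$$

Fix $K=K_0$. Then (12) and (10) give (3). **This proves the Theorem in case (A).**

## 4. Exterior domains

Assume (B), and fix $R>0$ with $\mathbb R^d\setminus\Omega\subset\{r<R\}$.

**Lemma 4.** *If $f\in H^2\cap H_0^1(\Omega)$ vanishes for $r\ge5R$, then $\|f\|_{H^1}\le e^{CT}\|Lf\|$.*

*Proof.* We may take $f$ real. The domain $X=\Omega\cap\{r<6R\}$ is bounded, smooth and connected. Let $\nu$ be its outer normal.

*The potential.* For $x,y\in\overline X$,
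$$|q(x)-q(y)|\le C_0T^{3/2}\big(T^{1/2}|x-y|\big)^\alpha\le C_0\big(T^{3/2}+T^2|x-y|\big).$$
Hence $\tilde q(x)=\inf_{y\in\overline X}\big(q(y)+C_0T^2|x-y|\big)$ is Lipschitz and satisfies
$$|\tilde q|+|\nabla\tilde q|\le CT^2,\qquad 0\le q-\tilde q\le C_0T^{3/2}.$$

*The phase.* There is $\sigma\in C^\infty(\overline X)$, positive in $X$ and zero on $\partial X$, with no critical point in $\overline X\cap\{r\le5R\}$. This is the standard construction of [FI, Lemma 1.1]. Take a Morse function that is positive in $X$ and equals the distance to $\partial X$ near $\partial X$. Then move its finitely many critical points into $\{5R<r<6R\}$ by a diffeomorphism that is the identity near $\partial X$.

The Hessian of $\Phi=e^{\gamma\sigma}$ is $D^2\Phi=\gamma^2\Phi\,(\nabla\sigma\otimes\nabla\sigma+O(1/\gamma))$. So for a fixed large $\gamma$ we have, on $\overline X\cap\{r\le5R\}$,
$$2D^2\Phi(\xi,\xi)+\Delta\Phi\,|\xi|^2\ge c|\xi|^2,\qquad 2D^2\Phi(\nabla\Phi,\nabla\Phi)-\Delta\Phi\,|\nabla\Phi|^2\ge c.\tag{15}$$
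Also $\partial_\nu\Phi\le0$ on $\partial X$.

*Integration by parts.* For $\lambda\ge1$ put $v=e^{\lambda\Phi}f$ and $W=\lambda^2|\nabla\Phi|^2+k^2-\tilde q$. Then
$$e^{\lambda\Phi}Lf=A+2\lambda B+(q-\tilde q-\lambda\Delta\Phi)v,$$
where $A=-\Delta v-Wv$ and $B=\nabla\Phi\cdot\nabla v+v\Delta\Phi$. Since $v=0$ and $\nabla v=\nu\,\partial_\nu v$ on $\partial X$, Green's formula gives
$$\begin{aligned}
-2\int_X\Delta v\,(\nabla\Phi\cdot\nabla v)&=\int_X\big(2D^2\Phi(\nabla v,\nabla v)-\Delta\Phi\,|\nabla v|^2\big)-\int_{\partial X}\partial_\nu\Phi\,(\partial_\nu v)^2,\\
-2\int_X(\Delta v)\,v\,\Delta\Phi&=\int_X\big(2\Delta\Phi\,|\nabla v|^2-v^2\Delta^2\Phi\big),\\
-2\int_XWvB&=\int_X\big(\nabla\Phi\cdot\nabla W-W\Delta\Phi\big)v^2.
\end{aligned}$$
The boundary contribution is nonnegative. The coefficient of $v^2$ in the last line is $\lambda^2$ times the second expression in (15), plus $O(T^2)$. Adding the three lines therefore gives
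$$2\int_XAB\ge c\|\nabla v\|^2+(c\lambda^2-CT^2)\|v\|^2.$$
Since $4\lambda\int_XAB\le\|A+2\lambda B\|^2$, we conclude that
$$\lambda\|\nabla v\|^2+\lambda^3\|v\|^2\le C\|e^{\lambda\Phi}Lf\|^2+C(\lambda T^2+T^3+\lambda^2)\|v\|^2.$$
Take $\lambda$ to be a large fixed multiple of $T$. The last term is absorbed, and the lemma follows because $\Phi$ and $\nabla\Phi$ are bounded. ∎

**Proof of (3) in case (B).** Let $f$, $g$ and $Z$ be as in (3), and let $K$ be a free large parameter again. Take a smooth $\chi$ with $\chi=0$ for $r\le R$ and $\chi=1$ for $r\ge2R$. Put
$$I=\|f\|_{H^1(\Omega\cap\{r<2R\})},\qquad J=\|\rho^{-s}e^\varphi\chi f\|.$$
Both are finite, and $\|\rho^{-s}f\|\le I+J$.

The potential $V(\max(r,R)\,\omega)$ satisfies (A) on $\mathbb R^d$ and equals $V$ on the support of $\chi$. Apply Proposition 3 to $\chi f$. Since $[\Delta,\chi]$ is supported in $\{R\le r\le2R\}$,
$$J\le Ca\big(e^{\varphi(\infty)}Z+e^{\varphi(2R)}I\big).\tag{16}$$

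Next apply Lemma 4 to $f$ times a cutoff equal to $1$ for $r\le4R$ and to $0$ for $r\ge5R$. This gives
$$I\le e^{CT}\big(\|Lf\|+\|f\|_{H^1(4R<r<5R)}\big).$$
Pairing $Lf$ with $f$ times the square of a cutoff gives the usual Caccioppoli inequality
$$\|f\|_{H^1(4R<r<5R)}\le C\|Lf\|+Ch^{-1}\|f\|_{L^2(3R<r<6R)}.$$
Also $\|Lf\|\le\|g\|\le Z$, because $L$ is symmetric. Therefore
$$I\le e^{C_1T}\big(Z+e^{-\varphi(3R)}J\big),\tag{17}$$
with $C_1$ independent of $K$.

Substitute (17) into (16). We have $a\le\tau^3$, and $\varphi(3R)-\varphi(2R)\ge c\tau$ because $\psi\ge\tau\rho^{-1-\eta}$. The coefficient of $J$ on the right is thus at most
$$C\tau^3e^{-(c-C_1/K)\tau}.$$
Since $\tau\ge K$, we can fix $K$ so large that this is at most $1/2$ for all $0<h\le1$. Absorbing that term and using (10), we get $J\le e^{CN}Z$. Then (17) gives $I\le e^{CN}Z$. This proves (3) and completes the proof of the Theorem. ∎
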